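\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.3cm]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[theorem]{Remark}
\newcommand{\R}{\mathbb R}\newcommand{\C}{\mathbb C}\newcommand{\Z}{\mathbb Z}
\newcommand{\K}{\mathbb K}\newcommand{\CP}{\mathbb{CP}}
\newcommand{\cC}{\mathcal C}\newcommand{\cE}{\mathcal E}
\DeclareMathOperator{\rk}{rk}

\title{Quantum corrections to the fixed point Floer cohomology\\ of disjoint Dehn twists}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We compute the fixed point Floer cohomology of a product of Dehn twists and inverse Dehn twists along disjoint Lagrangian spheres in a closed $w^+$-monotone manifold. We work over any field and do not assume that the symplectic class is rational. This group has been asserted to equal the ordinary cohomology of a pair of subspaces. We give elementary counterexamples and find the exact correction. It is governed by ideals in quantum cohomology and, in odd complex dimension, by a secondary pairing which can be non-zero. In even complex dimension, when there is no odd cohomology, we also treat all powers of a single twist.
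\end{abstract}

\section{Introduction}
Let $(M,\omega)$ be a closed connected $w^+$-monotone symplectic manifold of dimension $2n\ge4$. Let $V_1,\dots,V_m$ be pairwise disjoint framed Lagrangian spheres, with Dehn twists $\tau_i$. Fix signs $\sigma_i=\pm1$ and put
\[\tau=\tau_1^{\sigma_1}\cdots\tau_m^{\sigma_m},\qquad S_\pm=\{i:\sigma_i=\pm1\},\qquad C_\pm=\bigcup_{i\in S_\pm}V_i .\]

The Floer cohomology of such maps was computed on surfaces by Seidel \cite{Sei96} and Gautschi \cite{Gau03}. In dimension four, Seidel identified the group of a single twist with the quotient of quantum cohomology by the ideal generated by the sphere \cite{Sei97,Sei08}. His exact triangle, proved for monotone manifolds in \cite{WW16,MW18}, relates a twist to Lagrangian Floer cohomology. Zhang \cite{Zha23} gives an exact sequence for compositions when $2c_1=0$, and Jeffs, Yao and Zhao \cite{JYZ26} study iterates in Liouville domains. The most general statement we know for closed manifolds is Pedrotti's \cite[Theorem 1.1]{Ped24}. It asserts that, for rational $[\omega]$ and in characteristic $2$,
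\begin{equation}\label{old}
HF(\tau)\cong H^*(M\setminus C_-,C_+;\Lambda).
\end{equation}
We show that \eqref{old} is false in general, and we prove the formula that replaces it.

Let $\K$ be any field and $\Lambda$ the Novikov field over $\K$. Write $QH$ for the quantum cohomology ring over $\Lambda$, $b=\dim QH$, and $l_i\in H^n(M;\K)$ for the class dual to $V_i$. To each sphere we attach an ideal $I_i\subset QH$, namely the kernel of a natural map $QH\to HF(\tau_i^{-1})$. Proposition \ref{ideals} describes it.
\begin{itemize}
\item If $l_i\neq0$, then $I_i=l_i*QH$ and $\dim I_i=2$. This is automatic if $n=2$, or if $n$ is even and $\operatorname{char}\K\neq2$.
\item If $l_i=0$, then $\dim I_i\le1$.
\item If $I_i\ne0$, it is spanned by $l_i$ and an even class $p_i$ with $\int p_i=1$.
\end{itemize}
Let $I_\pm$ be the sum of the $I_i$, and $L_\pm$ the span of the $l_i$, over $i\in S_\pm$. Let $z_\pm$ be the number of $i\in S_\pm$ with $I_i=0$. Define the non-negative integers
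\[d_\pm=z_\pm+\dim(I_\pm/L_\pm)-1,\qquad\text{with } d_\pm=0\text{ if }S_\pm=\emptyset .\]
For odd $n$, let $R_\pm$ be the space of linear relations among the classes $l_i,p_i$ with $i\in S_\pm$ and $I_i\neq0$. Section \ref{proofmain} constructs a pairing $\lambda:R_-\times R_+\to\Lambda$, which pairs relations among the $l_i$ only with relations among the $p_i$. If $n$ is even, or if all the signs agree, $\lambda=0$.

Our results are as follows.

\begin{theorem}\label{main}
For $j\in\Z/2$,
\[\dim HF^j(\tau)=\sum_{k\equiv j\ (2)}\dim H^k(M\setminus C_-,C_+;\K)-d_+-d_--\rk\lambda .\]
In particular, if $n$ is even and every $l_i$ is non-zero, then
\[\dim HF(\tau)=b+2m-2\dim I_+-2\dim I_-,\]
where $I_\pm$ is the quantum ideal generated by the classes $l_i$, $i\in S_\pm$.
\end{theorem}

\begin{theorem}\label{examples}
Over every field, \eqref{old} fails in each of the following manifolds. All of them are rational and monotone on $\pi_2$.
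\begin{enumerate}
\item[(a)] For each odd $n=2j+1\geq3$, the manifold $\CP^j\times T^{2j+2}$ contains four spheres for which $\tau$ is Hamiltonian isotopic to the identity, while the right side of \eqref{old} has dimension $b+4$.
\item[(b)] The del Pezzo surface of degree six contains two spheres with $\dim HF(\tau_1\tau_2)=2$, while the right side of \eqref{old} has dimension $4$.
\item[(c)] The blow-up of $\CP^3$ along an elliptic quartic contains four spheres in the same non-zero class. For one choice of two positive and two negative signs $\lambda=0$, and for another $\rk\lambda=2$.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{powers}
Suppose that $n$ is even, $\operatorname{char}\K=0$ and $H^{odd}(M;\K)=0$. For each framed Lagrangian sphere $V$, one of the following holds for all $k\neq0$:
\begin{enumerate}
\item[(P)] $\dim HF(\tau_V^k)$ equals $b-2$ for odd $k$ and $b$ for even $k$;
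\item[(G)] $\dim HF(\tau_V^k)=b-2+2\lfloor |k|/2\rfloor$.
\end{enumerate}
If $QH$ is a local ring whose maximal ideal cannot be generated by two elements, then (G) holds, and $\tau_V$ has infinite order in the symplectic mapping class group.
\end{theorem}

The last hypothesis holds for four-manifolds with $b_1=0$, $b_2\ge3$ and undeformed quantum product. In this setting Seidel's argument shows that $\tau_V^2$ is non-trivial \cite{Sei97,Sei08}. Tonkonog proved infinite order in many hypersurfaces \cite{Ton15}.

Theorem \ref{main} also decides when \eqref{old} is true.

\begin{cor}\label{cor}
Formula \eqref{old} holds, over any field and for any $[\omega]$, in each of these cases:
\begin{enumerate}
\item[(i)] there is at most one twist of each sign;
\item[(ii)] the minimal Chern number exceeds $n$, for instance if $c_1$ vanishes on $\pi_2(M)$;
\item[(iii)] $n$ is even and the quantum product is the cup product.
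\end{enumerate}
If $QH$ has no non-zero nilpotents, \eqref{old} fails as soon as two twists have the same sign.
\end{cor}

\begin{rem}
We keep $w^+$-monotonicity in order to avoid virtual techniques, and we prove nothing beyond that class. We do not reduce $\lambda$ to Gromov--Witten invariants. By Theorem \ref{examples}(c), it is not determined by $QH$, the classes $l_i$ and the ideals $I_i$.

The step of \cite{Ped24} that fails is the displacement estimate in its Section 3. In the stretched metrics the closed Reeb orbits become arbitrarily short, so a flow along them cannot move points by a fixed distance. We use no result of that paper.
\end{rem}

The proof compares Floer complexes by counting sections of Lefschetz fibrations with non-negative curvature, a method due to Seidel \cite{Sei97,Sei03}. Modulo positive energy these maps are coordinate projections and inclusions, which yields exact triangles for all the twists at once. Sections through a Lefschetz thimble then determine the contribution of each sphere. No Lagrangian Floer theory is needed. For monotone manifolds, parts of Theorem \ref{main} could also be extracted from \cite{WW16,MW18}, and related properties of the classes $l_i$ appear in \cite{BM16,Sei14}.

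\section{Setting up the Floer complexes}
\begin{defi}
$M$ is \emph{$w^+$-monotone} if $\omega(A)>0$ for each spherical class $A$ with $0<c_1(A)\le n-2$.
\end{defi}

The field $\Lambda$ consists of the series $\sum a_jT^{c_j}$ with $a_j\in\K$ and real exponents $c_j\to+\infty$. For $\K=\Z/2$ it extends the field used in \cite{Ped24}, so dimensions agree. Let $\Lambda_0$ be the subring with exponents $\geq0$ and $\Lambda_+$ its maximal ideal.

For a non-degenerate symplectomorphism $\phi$, let $M_\phi\to\R/\Z$ be its mapping torus, with closed two-form $\Omega$ and with parallel transport $\phi^{-1}$ in the positive direction. If $\phi_H$ is the time-one map of $X_H$, where $\iota_{X_H}\omega=-dH$, then $M_{\phi_H}=(S^1\times M,\omega+d(H\,dt))$.

The complex $CF(\phi)$ is the $\Z/2$-graded free $\Lambda_0$-module on the fixed points. Its differential counts pseudo-holomorphic sections $u$ of $\R\times M_\phi$, with input at $s=-\infty$ and output at $s=+\infty$. Each is counted with its sign and with weight $T^{\cE(u)}$, where $\cE(u)=\int u^*\Omega$. Put $HF(\phi)=H(CF(\phi)\otimes\Lambda)$.

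We use the following standard facts \cite{DS94,HS95,PSS96,Sei97,Lee05}. The group $HF(\phi)$ is a $QH$-module and is invariant under Hamiltonian isotopy. There is a module isomorphism $HF(\mathrm{id})\cong QH$, given by the PSS map. Reversing the cylinder identifies $HF(\phi^{-1})$ with the dual of $HF(\phi)$, and for $\phi=\mathrm{id}$ this is the perfect pairing $\int x*y=\int x\cup y$. In particular our dimension formulas do not depend on the convention that distinguishes $\phi$ from $\phi^{-1}$.

\subsection{The model Lefschetz fibration}
Identify a neighbourhood of a framed sphere $V$ with $U=\{\mu\le2\epsilon\}\subset T^*S^n$, where $\mu$ is the length of a covector. Seidel's local construction \cite[\S1.2]{Sei03} gives a Lefschetz fibration $q:E_V\to\C$, with a closed fibrewise symplectic form $\Omega$ and a single critical point, over $0$. It has the following properties.
\begin{itemize}
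\item Near the critical point it is $\sum z_j^2:\C^{n+1}\to\C$ with the standard form. Its curvature is non-negative and vanishes for $|z|\geq1$.
\item Let $\Sigma$ be the union of the critical point and the vanishing cycles in all fibres. Then $E_V\setminus\Sigma=\C\times(M\setminus V)$, and there $\Omega=\omega+d(G_{|z|}(\mu)\,dt)$, where $z=e^{2\pi(s+it)}$.
\item The function $G_r\ge0$ is non-decreasing in $r$ and vanishes for $\mu\ge\epsilon$. For $r\ge1$ it is a fixed function $G$, with $G'(0)=-\pi$ and $-\pi\le G'<0$ on $[0,\epsilon)$.
\end{itemize}
One can take $G_r=\pi g(\mu)\big(\sqrt{\mu^2+\rho(r)^2/4}-\mu\big)$, with $g$ a cutoff function and $\rho$ small, non-decreasing, and constant for $r\ge1$. The end of $E_V$ is the mapping torus of $\tau_V^{-1}$, which equals $\phi_G$ away from $V$. The part of $\Sigma$ over $[0,1]$ is the thimble $\Delta$, a ball with boundary $V\subset q^{-1}(1)=M$.

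\subsection{Counting sections}
We consider fibrations over $\C$ or $\R\times S^1$ assembled from copies of $E_V$ and Hamiltonian fibrations, whose ends are flat and non-degenerate. Almost complex structures $J$ make the projection holomorphic, are compatible on the fibres, and are standard near the critical points. We call $J$ \emph{horizontal} if it preserves the horizontal distribution. In that case
\begin{equation}\label{energy}
\cE(u)=\tfrac12\int|D^vu|^2+\int u^*(\text{curvature}).
\end{equation}

\begin{prop}\label{package}
\begin{enumerate}
\item[(a)] A fibration over the cylinder gives an even chain map from the input complex to the output complex over $\Lambda$, which is $QH$-linear on cohomology. One-parameter families give chain homotopies, and gluing corresponds to composition.
\item[(b)] Let $Z$ be a generic chain in $q^{-1}(1)$, or the thimble $\Delta$. Counting sections of $E_V$ through $Z$, after perturbing the end, gives a cochain $\Phi(Z)$ with $\partial\Phi(Z)=\pm\Phi(\partial Z)$.
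\item[(c)] In (a), suppose that the curvature is non-negative. Suppose also that the total space is the union of an $\R$-invariant flat part and of parts, invariant under parallel transport, each of which contains no fixed point at one of the two ends. Then horizontal $J$ can be used. The only horizontal sections are the constant ones in the flat part, and they are regular of index zero. Horizontal $J$ can also be used in one-parameter families of such fibrations.
\end{enumerate}
\end{prop}
The proof is in Appendix \ref{app}. By (b) and Poincar\'e duality we get a map $\Phi:QH\to HF(\tau_V^{-1})$, and we define $I_V=\ker\Phi$.

\section{Sections of low energy and a single twist}
Let $h:M\to[0,\infty)$ be Morse outside $U$. On $U$ let it be a function of $\mu$, constant for $\mu\le\epsilon/2$ and with negative derivative for $\mu>\epsilon/2$. Let $\beta(r)$ increase from $0$ near $r=0$ to $1$ for $r\geq1$. Equip $E_V$ with the form
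\[\Omega_\delta=\Omega+\delta\,d(\beta h\,dt),\]
whose curvature is again non-negative. For small $\delta>0$ the end is the mapping torus of $\tau_V^{-1}\phi_{\delta h}$. On $U\setminus V$ this map is the normalized geodesic flow through an angle in $(-2\pi,0)$, and on $V$ it is antipodal. Its fixed points are therefore the critical points of $h$ outside $U$.

Take $J$ horizontal, with vertical part independent of $\delta$. On $\{\mu\ge\epsilon/2\}$ let this vertical part be a single structure $J_M$ for which $h$ is Morse--Smale outside $U$.

\begin{lemma}\label{low}
There is $\hbar>0$ such that the following holds for all small $\delta$. Every section of $E_V$ with $\cE(u)\le\hbar$ is independent of $t$, is an upward gradient line of $\delta\beta h$ in $M\setminus U$, and is regular. The same holds for Floer cylinders, with $\beta=1$.
\end{lemma}
\begin{proof}
Consider a sequence with $\delta_\nu\to0$ and $\cE(u_\nu)\to0$. By \eqref{energy} no sphere can bubble off. So the $u_\nu$, and all their translates along the end, subconverge to horizontal sections for $\delta=0$. Parallel transport preserves $\mu$, and $\tau_V$ has no fixed point in $\{\mu<\epsilon\}$. Hence every such limit is a constant in $\{\mu\geq\epsilon\}$.

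For large $\nu$ the loops $u_\nu(s,\cdot)$ are thus uniformly short. They lie in an arbitrarily small neighbourhood of $\{\mu\ge\epsilon\}$, where the Hamiltonian $G_r+\delta_\nu\beta h$ is $C^2$-small. Now apply the argument of \cite[\S7]{SZ92}, \cite[\S7]{HS95}. The field $\partial_tu_\nu$ solves the linearized equation, whose zeroth order term is small, and its mean over each circle is small relative to its norm. The operator $\partial_s+J\partial_t$ is bounded below on fields of mean zero, so $\partial_tu_\nu=0$.

The upward gradient points into $U$ along $\partial U$, so a gradient line ending outside $U$ never enters $U$. Finally, the linearized operator splits into Fourier modes. It is invertible on the non-zero modes, and on the zero mode it is the surjective operator of Morse theory.
\end{proof}

\begin{prop}\label{single}
$\dim HF(\tau_V^{-1})=\dim H^*(M\setminus V;\K)$.
\end{prop}
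\begin{proof}
Fix $\delta$ with $\delta\max h<\hbar/2$, and perturb $J$ slightly to make it generic. By regularity and compactness, this does not change the counts of energy at most $\hbar$. Replace each generator $x$ by $T^{\delta h(x)}x$. Gradient lines now have weight $1$, and all other sections have weight in $\Lambda_+$. We obtain a complex over $\Lambda_0$ whose reduction modulo $\Lambda_+$ is the Morse cochain complex of $M\setminus V$.

Evaluation at $z=1$ identifies the low energy sections ending at $x$ with the descending manifold $W_x$. These sections miss $\Delta$. Hence
\[\Phi(Z)\equiv\sum_x(Z\cdot W_x)\,x,\qquad\Phi(\Delta)\equiv0\pmod{\Lambda_+}.\]
Every class in $H_*(M,V)\cong H^{2n-*}(M\setminus V)$ is represented by a chain $Z$ with $\partial Z=aV$ for some $a\in\K$. Then $\Phi(Z)-a\Phi(\Delta)$ is a cocycle, for the appropriate orientation of $\Delta$. So every cohomology class of the reduction lifts to a cocycle.

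A finite free complex over the valuation ring $\Lambda_0$ is a direct sum of copies of $\Lambda_0$ and of complexes $T^c:\Lambda_0\to\Lambda_0$. A summand with $c>0$ would give a class that does not lift. Hence there is none, and the two dimensions agree.
\end{proof}

\section{The energy filtration and the exact triangles}\label{triangles}
Choose the neighbourhoods $U_i$ disjoint. Now let $h$ be a $C^2$-small Morse function on $M$ which equals
\[\mathrm{const}+\sigma_i\delta\mu^2+\delta'\chi(\mu)f\quad\text{on }U_i .\]
Here $f$ is a height function on $V_i$, $\chi$ is a cutoff supported very near $\mu=0$, and $0<\delta'\ll\delta$. Then $h$ has two critical points in $U_i$, both on $V_i$. Their indices are $n,2n$ if $\sigma_i=-1$, and $0,n$ if $\sigma_i=+1$.

The map $\tau_i^{\sigma_i}\phi_h$ has no fixed point in $U_i$. Near $V_i$ it is close to the antipodal map, and elsewhere it rotates by an angle of absolute value in $(0,2\pi)$. For $P\subset\{1,\dots,m\}$ put
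\[\phi_P=\Big(\prod_{i\in P}\tau_i^{\sigma_i}\Big)\phi_h,\qquad \cC_P=CF(\phi_P).\]
The generators of $\cC_P$ are the critical points of $h$ that lie on no $V_i$ with $i\in P$.

Glue $\R\times[0,1]\times M$ by $\phi_h$ to a fibration over the cylinder, and choose $m$ disjoint horizontal strips in the base. Over the $i$-th strip we may insert the twist $\tau_i^{\sigma_i}$ along the whole length. We may instead insert $E_{V_i}$, rescaled to be flat outside a small disc, and trivialized along both edges by parallel transport around one side of that disc. Passing on the left makes $\tau_i^{-1}$ appear at the output. Passing on the right makes $\tau_i$ appear at the input.

Write $P\preceq P'$ if $P'$ is obtained from $P$ by adding elements of $S_-$ and deleting elements of $S_+$. The construction gives chain maps $\kappa_{P,P'}:\cC_P\to\cC_{P'}$ for $P\preceq P'$.

\begin{lemma}\label{leading}
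These maps are defined over $\Lambda_0$, and $\kappa_{P',P''}\kappa_{P,P'}$ is homotopic to $\kappa_{P,P''}$ over $\Lambda_0$. Modulo $\Lambda_+$ all differentials vanish. Modulo $\Lambda_+$ the map $\kappa_{P,P'}$ sends a generator to itself if it is also a generator of $\cC_{P'}$, and to zero otherwise.
\end{lemma}
\begin{proof}
The part of the fibration corresponding to $U_i$ is invariant under parallel transport. If it contains a critical point, it has no fixed point at one end. So Proposition \ref{package}(c) applies. By \eqref{energy}, all energies are non-negative, and the sections of zero energy are the constants at common fixed points. The homotopy comes from sliding the strips past each other, which preserves the hypotheses of (c).
\end{proof}

Let $K(P,P')$ be the fibre of $\kappa_{P,P'}$, that is, its shifted mapping cone. For $i\in S_-$ put $K_i=K(\emptyset,\{i\})$.

\begin{lemma}\label{cube}
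There are homotopy equivalences
\[\bigoplus_{i\in S_-}K_i\longrightarrow K(\emptyset,S_-)\longleftarrow K(S_+,S_+\cup S_-)\]
which commute with the maps to $\cC_\emptyset$. For the last complex, that map is the projection to $\cC_{S_+}$ followed by $\kappa_{S_+,\emptyset}$.
\end{lemma}
\begin{proof}
Lemma \ref{leading} gives $\kappa_{\{i\},S_-}\kappa_{\emptyset,\{i\}}\simeq\kappa_{\emptyset,S_-}$, and shows that the two routes from $\cC_{S_+}$ to $\cC_{S_-}$, through $\cC_\emptyset$ and through $\cC_{S_+\cup S_-}$, are homotopic. These homotopies define the two maps of fibres.

Modulo $\Lambda_+$, each $\kappa$ whose fibre is taken is a surjection of complexes with zero differential. So each of the three complexes has cohomology equal to the span of the critical points on $C_-$, and both maps induce the identity on that span. Their cones are therefore finite free $\Lambda_0$-complexes which are acyclic modulo $\Lambda_+$. Such a complex is contractible: if $H$ lifts a contraction of the reduction, then $\partial H+H\partial$ is invertible.
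\end{proof}

Put $N_i=H(K_i\otimes\Lambda)$. We have an exact triangle
\begin{equation}\label{tri}
N_i\xrightarrow{\ o_i\ }QH\longrightarrow HF(\tau_i^{-1})\longrightarrow N_i[1].
\end{equation}
Gluing on the PSS cap identifies the middle map with $\Phi$, up to an isomorphism of the target. So the image of $o_i$ is $I_i$. The map $\kappa_{\emptyset,\{i\}}$ is surjective by Nakayama's lemma, so $K_i$ is equivalent to its kernel. That kernel is free on two generators, of degrees $n$ and $2n$. Thus $\dim N_i\in\{0,2\}$, and for even $n$ the space $N_i$ is even and two-dimensional.

This applies to any framed sphere $V$, on taking $m=1$ and $\sigma_1=-1$. We drop the index.

\begin{prop}\label{ideals}
$I$ is a graded ideal containing $l$, and $I=0$ if and only if $N=0$. If $l\ne0$, then $I=l*QH$ has dimension $2$. If $l=0$, then $\dim I\le1$. If $I\ne0$, it is spanned by $l$ and an even class $p$ with $\int p=1$. If moreover $n$ is odd, $p$ is unique and $N$ has a homogeneous basis which $o$ maps to $l,p$.
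\end{prop}
\begin{proof}
$I$ is the kernel of an even $QH$-linear map, and $\dim I\le\dim N\le2$. It contains $l$ because $\Phi(V)=\pm\partial\Phi(\Delta)$.

If $l\ne0$, choose $a\in H^n(M;\K)$ with $\int a\cup l=1$ and put $p=a*l\in I$. Since $\int p=1$ and $\int l=0$, the classes $l$ and $p$ are independent. So they form a basis of $I$.

If $l=0$, Proposition \ref{single} gives $\dim HF(\tau_V^{-1})=b$, while \eqref{tri} gives $b+\dim N-2\dim I$. So either $N=0$ and $I=0$, or $\dim N=2$ and $I$ is a line. In the second case every product $a*p$ is a multiple of a generator $p$ of $I$. The pairing is perfect, so $\int p\neq0$. Hence $p$ is even and can be normalized.

For odd $n$, a non-zero $N$ has one odd and one even generator. This gives the last claim.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{proofmain}
\emph{The topological side.} For non-empty $S_-$, Lefschetz duality and the sequence of the pair $(M,C_-)$ give
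\[\dim H^*(M\setminus C_-)=b+2|S_-|-2-2\dim L_-.\]
The map $H_n(M\setminus C_-)\to H_n(M)$ is injective, since $H_{n+1}(M,M\setminus C_-)\cong H_1(C_-)=0$. So for non-empty $S_+$, the restriction $H^*(M\setminus C_-)\to H^*(C_+)$ has rank $1+\dim L_+$. Therefore
\begin{equation}\label{top}
\dim H^*(M\setminus C_-,C_+)=b+\sum_{\pm:\ S_\pm\ne\emptyset}\big(2|S_\pm|-2-2\dim L_\pm\big).
\end{equation}

\emph{Twists of one sign.} Let $\tau_\pm$ be the product of the factors of $\tau$ indexed by $S_\pm$. Put $\mathcal N=\bigoplus_{i\in S_-}N_i$ and $o=\sum o_i$. Lemma \ref{cube} gives an exact triangle
\[\mathcal N\xrightarrow{\ o\ }QH\longrightarrow HF(\tau_-)\longrightarrow \mathcal N[1].\]
By Proposition \ref{ideals}, $\dim\mathcal N=2(|S_-|-z_-)$, and $o$ has image $I_-$. Put $R_-=\ker o$. For odd $n$ this is the space of relations described in the introduction. For even $n$ it lies in even degree.

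The same discussion applies to $\tau_+^{-1}$, and defines $R_+$. Reversing the cylinder shows that $\kappa_{S_+,\emptyset}:HF(\tau_+)\to QH$ is adjoint to $QH\to HF(\tau_+^{-1})$. Its image is therefore $I_+^\perp$, and its kernel is the dual $R_+^\vee$ with the parity reversed. For both signs we obtain
\begin{equation}\label{onesign}
\dim HF(\tau_\pm)=b+2(|S_\pm|-z_\pm)-2\dim I_\pm .
\end{equation}

\emph{Both signs.} The second equivalence of Lemma \ref{cube} gives an exact triangle
\[\mathcal N\xrightarrow{\ \tilde o\ }HF(\tau_+)\longrightarrow HF(\tau)\longrightarrow\mathcal N[1],\qquad \kappa_{S_+,\emptyset}\circ\tilde o=o .\]
So $\tilde o$ restricts to a map $R_-\to R_+^\vee$. This map is, by definition, the pairing $\lambda$. It pairs elements of opposite parity, and hence vanishes for even $n$. Since $\rk\tilde o=\dim I_-+\rk\lambda$,
\[\dim HF(\tau)=\dim HF(\tau_+)+\dim HF(\tau_-)-b-2\rk\lambda .\]
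Substituting \eqref{onesign} and comparing with \eqref{top} gives
\[\dim HF(\tau)=\dim H^*(M\setminus C_-,C_+)-2(d_++d_-+\rk\lambda).\]
Counting generators shows that $HF(\tau)$ has Euler characteristic $\chi(M)-m\chi(S^n)$, as does the pair $(M\setminus C_-,C_+)$. So the difference is shared equally between the two degrees. The last formula of the theorem follows from \eqref{onesign} and Proposition \ref{ideals}. \qed

\begin{proof}[Proof of Corollary \ref{cor}]
In case (i), $d_\pm=0$ and there is no relation among the $p_i$, so $\lambda=0$.

In case (iii), each $I_i$ is a non-zero ideal and so contains the point class. Hence $d_\pm=0$.

In case (ii), let $c>n$ be the minimal Chern number, possibly infinite. Two sections with the same ends differ by a sphere and by a torus $\alpha\times S^1$, where the loop $\alpha$ avoids the $U_i$. The class $c_1$ vanishes on such tori. So all complexes and maps are $\Z/2c$-graded, with each fixed point in its Morse degree. Then $N_i$ is two-dimensional, in degrees $n$ and $2n$, and $p_i$ can be taken to be the point class. Hence $d_\pm=0$. Also $R_-$ lies in degrees $n,2n$, while $R_+^\vee\subset HF(\tau_+)$ lies in degrees $1,n+1$. So $\lambda=0$.

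For the last claim, apply the factorization $o=\kappa_{S_+,\emptyset}\circ\tilde o$ to two of the spheres, with opposite signs. It gives $I_i\subset I_j^\perp$ for $i\neq j$. As these are ideals, $I_i*I_j=0$. If $QH$ has no nilpotents, the sum of the $I_i$ is therefore direct, and $d_\pm=|S_\pm|-1$ for non-empty $S_\pm$.
\end{proof}

\section{Proof of Theorems \ref{examples} and \ref{powers}}
\subsection{The examples}
The failure of \eqref{old} in these examples does not depend on Theorem \ref{main}. We use only \eqref{top}, Hamiltonian invariance, and the following observation. Let $\iota$ be a symplectic involution, and $H$ an invariant function whose restriction to $\operatorname{Fix}\iota$ is Morse. For small $\delta$, the fixed points of $\iota\phi_{\delta H}$ are the critical points of that restriction, and they are non-degenerate. So if $\operatorname{Fix}\iota$ consists of $r$ two-spheres, then $\dim HF(\iota)\le2r$.

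\emph{(a)} The map $z\mapsto([\bar z],z)$ embeds $S^{2j+1}\subset\C^{j+1}$ as a Lagrangian sphere in $\CP^j\times\C^{j+1}$ \cite{ALP94}. Replace $\C^{j+1}$ by a square torus, scaled so that $[\omega]$ is rational and so large that it contains four disjoint translates of the ball. Let $V_1,\dots,V_4$ be the corresponding translates of the framed sphere.

Cutting off linear Hamiltonians shows that the four twists are conjugate by Hamiltonian diffeomorphisms. So $\tau=\tau_1\tau_2\tau_3^{-1}\tau_4^{-1}$ is Hamiltonian isotopic to the identity, and $\dim HF(\tau)=b$. Each $l_i$ vanishes because $H_n(\CP^j)=0$. Thus \eqref{top} equals $b+4$.

\emph{(b)} Let $M$ be the monotone blow-up of $\CP^2$ at the three coordinate points. It is the smoothing of a sextic del Pezzo surface with two nodes. That surface is obtained by blowing up three points on a line, two of them infinitely near, and contracting the two disjoint $(-2)$-curves. The vanishing cycles $V_1,V_2$ are disjoint, so their classes are orthogonal roots. Up to signs and labelling they are $E_1-E_2$ and $H-E_1-E_2-E_3$. Thus \eqref{top} equals $4$.

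The toric involution $\iota(x,y)=(1/y,1/x)$ is symplectic. It is the product of the coordinate exchange and the Cremona involution, which act on homology as the reflections in these two roots. So $\iota$ and $\tau_1\tau_2$ have the same action on homology. Evans \cite{Eva11} proved that the group of homologically trivial symplectomorphisms of $M$ is connected. Since $M$ is simply connected, $\tau_1\tau_2$ is Hamiltonian isotopic to $\iota$.

The involution preserves no edge of the toric hexagon, and its fixed set is the closure of $\{xy=1\}$, a single sphere. Hence $\dim HF(\tau_1\tau_2)\le2$. Equality holds because the Euler characteristic is $2$.

\emph{(c)} With indices modulo $4$, let $M_a\subset\CP^3\times\CP^1$ be the hypersurface
\[y_0\,(x_0x_2+a_1x_1^2+a_3x_3^2)+y_1\,(x_1x_3+a_0x_0^2+a_2x_2^2)=0,\]
with the anticanonical form restricted from the product. The variety $M_0$ has four nodes, over the coordinate points of $\CP^3$, and $a_j$ is the smoothing parameter of the $j$-th node. For small non-zero $a_j$, the manifold $M=M_a$ is the blow-up of $\CP^3$ along an elliptic quartic, and $b=8$. It contains four disjoint vanishing cycles $V_j$. A loop of parameters with winding numbers $k_j$ has monodromy $\prod\tau_j^{k_j}$.

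The group $H_3(M)$ is the first homology of the quartic. That curve degenerates to a cycle of four lines, whose four vanishing cycles are homologous and primitive. By the Picard--Lefschetz formula, the $l_j$ agree up to sign and are non-zero. So the $I_j$ all agree. With two signs of each kind, $d_\pm=0$, $\dim R_\pm=2$, and \eqref{top} equals $8$.

For $|\theta_j|=1$, the symplectic transformation
\[x_j\mapsto\theta_jx_j,\qquad y_0\mapsto y_0/(\theta_0\theta_2),\qquad y_1\mapsto y_1/(\theta_1\theta_3)\]
carries $M_a$ to $M_{a'}$, where $a_j'=a_j\theta_{j-1}\theta_{j+1}/\theta_j^2$. Take $\theta_j=e^{2\pi im_j\vartheta}$ for $\vartheta\in[0,1]$. This trivializes the family along a path with winding numbers $k_j=m_{j-1}+m_{j+1}-2m_j$. If the path is closed, its monodromy is isotopic to the transformation at $\vartheta=1$.
\begin{itemize}
\item For $(m_j)=(0,0,1,1)$, the map $\tau_0\tau_1\tau_2^{-1}\tau_3^{-1}$ is isotopic to the identity. Its Floer cohomology has dimension $8$.
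\item For $(m_j)=(0,\frac12,0,\frac12)$, the map $\tau_0\tau_1^{-1}\tau_2\tau_3^{-1}$ is isotopic to the involution $\operatorname{diag}(1,-1,1,-1)$. Its fixed set consists of two spheres, so its Floer cohomology has dimension at most $4$.
\end{itemize}
These isotopies are Hamiltonian because $M$ is simply connected. Theorem \ref{main} gives $\rk\lambda=0$ in the first case and $\rk\lambda=2$ in the second. \qed

\subsection{Powers of a twist}
Assume the hypotheses of Theorem \ref{powers}. Let $\tilde\tau$ be a model twist along $V$ which has larger support than $\tau_V$ and equals the antipodal map on $U$. Put $A_k=HF(\tilde\tau^{-k})$.

We use the standard structure on $A=\bigoplus_kA_k$ described in \cite{Sei97} and \cite[\S2]{Sei08}. The dimension counts of Appendix \ref{app} cover the moduli spaces involved. The pair-of-pants product makes $A$ an associative ring in which $A_0=QH$ is central, and $\int xy$ is a perfect pairing between $A_k$ and $A_{-k}$. Conjugation by $\tilde\tau$ is a ring automorphism $\gamma$ preserving $\int$. It satisfies $\gamma^k=1$ on $A_k$, and on $A_0$ it is the reflection in $l$. Put $e=\Phi(1)\in A_1$.

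\begin{lemma}\label{local}
For even $k$ there is an exact triangle $N\to A_k\xrightarrow{e\cdot}A_{k+1}\to N[1]$, with $N$ even and two-dimensional. The $(-1)$-eigenspace of $\gamma$ on $A_k$ is a line $\Lambda\xi_k$, and the kernel of $e$ on $A_k$ is spanned by $\xi_k$ and $l\xi_k$.
\end{lemma}
\begin{proof}
Let $\psi_0=\tilde\tau^{-k}\phi_{h_0}$. Here $h_0$ is small, equals $-\delta\mu^2$ on $U$, and is a function of $\mu$ on the support of $\tilde\tau$. Then $\psi_0$ commutes with $\tilde\tau$, and its fixed set in $U$ is $V$. Let $\psi$ be a non-degenerate perturbation of size $O(\delta')$, which on $U$ is the map $\phi_h$ of Section \ref{triangles} for $\sigma=-1$.

The proof of Lemma \ref{leading} applies with $\psi$ in place of $\phi_h$. It gives a surjection $\kappa:CF(\psi)\to CF(\tau_V^{-1}\psi)$, whose kernel $K$ is free on two even generators. By gluing, $\kappa$ induces multiplication by $e$. This gives the triangle, with $N=K\otimes\Lambda$.

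The map $\tilde\tau$ acts fibrewise on $E_V$, by $-1$ near the critical point. So $\gamma$, realized as transport by $\tilde\tau$ followed by continuation, commutes with $\kappa$ up to homotopy. So does the action of $l$. Both therefore act on $N$, compatibly with the triangle.

Now let $\delta'\to0$. The set $V$ is an isolated component of $\operatorname{Fix}\psi_0$, and for $\delta'=0$ no horizontal section of the Lefschetz fibration meets $U$. The compactness argument of Lemma \ref{low} therefore gives $\hbar>0$, independent of $\delta'$, with the following properties.
\begin{itemize}
\item Sections that start on $V$ and are counted by $\kappa$ or by the two homotopies have energy at least $\hbar$.
\item Sections of energy less than $\hbar$ that start on $V$ and are counted by $\gamma$ or by the action of $l$ are gradient lines near $V$.
\end{itemize}
All energies are bounded below by $-O(\delta')$. By the first property, $K$ has a basis consisting of the two critical points on $V$ plus terms of order $T^\hbar$, and the homotopies contribute only terms of order $T^{\hbar/2}$ to the two actions. Rescale this basis as in Proposition \ref{single}. By the second property, modulo $\Lambda_+$ the two actions are the classical ones on $H^*(U,\partial U)$. That is, $\gamma$ acts by the antipodal map, and $l$ by the cup product.

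Since $n$ is even, the antipodal map negates the Thom class and fixes the top class. The cup product with $l$ sends the Thom class to $\pm2$ times the top class. The eigenvalues of $\gamma$ on $N$ occur on $A_k$ or $A_{k+1}$, so they are roots of unity. They are congruent to $-1$ and $1$, and hence equal to $-1$ and $1$. If $\xi$ is the $(-1)$-eigenvector, then $\xi$ and $l\xi$ form a basis of $N$.

Finally, $\gamma$ has odd order on $A_{k+1}$, so it has no eigenvalue $-1$ there. By exactness the image $\xi_k$ of $\xi$ is non-zero and spans the $(-1)$-eigenspace of $A_k$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{powers}]
Let $\mathcal S$ be the set of even $k$ with $l\xi_k\ne0$. Put $D_k=\dim A_k$, so that $D_k=D_{-k}$. By Lemma \ref{local}, for even $k$,
\begin{equation}\label{step}
D_k-D_{k+1}=\begin{cases}2&\text{if }k\in\mathcal S,\\0&\text{otherwise.}\end{cases}
\end{equation}
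We can take $\xi_0=l$, and $\int l^2=\pm2$, so $0\in\mathcal S$. By Theorem \ref{main}, $A_{-1}$ lies in even degree. So for $k=-2$ the map $N\to A_{-2}$ is injective. Hence $-2\in\mathcal S$ and $eA_{-2}=A_{-1}$.

We claim that $\mathcal S$ is closed under addition. Let $k,k'\in\mathcal S$. Since the pairing is perfect, there are $y\in A_{-k}$ and $y'\in A_{-k'}$ with $\int y\xi_kl\ne0$ and $\int l\xi_{k'}y'\neq0$. By averaging we may take them $\gamma$-invariant. Then $y\xi_k$ and $\xi_{k'}y'$ are non-zero anti-invariant elements of $QH$, hence non-zero multiples of $l$. Thus
\begin{equation}\label{prod}
y\,\xi_k\xi_{k'}\,y'\in\Lambda^\times l^2 .
\end{equation}
So $\xi_k\xi_{k'}$ is non-zero. It is invariant and killed by $e$, so by Lemma \ref{local} it is a multiple of $l\xi_{k+k'}$. Hence $k+k'\in\mathcal S$.

It follows that $\mathcal S$ is either $2\Z$ or $\{0,-2,-4,\dots\}$. By \eqref{step}, these two cases give (P) and (G) respectively.

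Suppose that $QH$ is local and that (P) holds. Take $k=2$ and $k'=-2$ in \eqref{prod}. The element $\xi_2\xi_{-2}$ is a multiple of $l^2$, so $l^2yy'\in\Lambda^\times l^2$. Thus $yy'$ is not nilpotent, and so it is a unit. This gives $A_{-2}=y\,QH$, and therefore
\[(e^2y)\,QH=e^2A_{-2}=eA_{-1}=I_V^\perp .\]
So a principal ideal has codimension two, and the maximal ideal is generated by two elements. If that is impossible, (G) holds. Then $\dim HF(\tau_V^k)$ is unbounded, so $\tau_V$ has infinite order modulo Hamiltonian isotopy. Every symplectic isotopy is Hamiltonian, because $b_1(M)=0$.
\end{proof}

\appendix
\section{Transversality and sphere bubbles}\label{app}
We prove Proposition \ref{package}. Gluing, orientations and the passage from moduli spaces to chain maps are as for Hamiltonian fibrations \cite[Chapters 8 and 12]{MS12}; see \cite[\S2]{Sei03} for Lefschetz fibrations. Linearity over $QH$ comes from moving a marked point along a line of regular values. It remains to check transversality in (c), and that bubbles do not occur in moduli spaces of dimension at most one.

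\emph{Horizontal structures.} Under the hypotheses of (c), a horizontal section stays in one part of the total space and has a fixed point at both ends. So it is a constant in the flat part. Its linearized operator has index zero, and has no kernel by the linearization of \eqref{energy}.

Any other section is non-horizontal somewhere in the region where $J$ may be perturbed. Otherwise it would be horizontal along a line joining the ends and, by unique continuation, over both ends. It would then agree with a constant section on an open set, and hence everywhere. At a non-horizontal point, varying the vertical part of $J$ achieves transversality.

\emph{Smooth fibres.} Bubbles lie in fibres. The fibrewise almost complex structure depends on at most three parameters, two from the base and one from a homotopy. So simple spheres of Chern number $c$ form a manifold of dimension at most $2n-3+2c$. This forces $c\ge2-n$, and then $c\ge0$ by $w^+$-monotonicity.

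Spheres with $c=0$ sweep out a set of codimension four, which sections meet in codimension two. A bubble with $c>0$ lowers the index of the section by at least two. Bubbles that carry a marked point are treated by passing to simple stable maps, as in \cite[Chapters 6 and 8]{MS12}.

\emph{The singular fibre.} Up to homotopy, the fibration over a small disc around a critical value is $M$ with an $(n+1)$-cell attached. So a sphere $A$ in the singular fibre has the area and Chern number of a sphere in $M$. Blow up the node, where $J$ is integrable, and let $Q$ be the exceptional quadric. By adjunction the lift $\tilde A$ satisfies
\[c_1(\tilde A)=c_1(A)-(n-2)\,\tilde A\cdot Q\le c_1(A).\]
A non-constant sphere leaves the neighbourhood of the node, so simple lifts are regular for generic $J$. All the preceding dimension bounds therefore remain valid.

The last case is the constraint $\Delta$, with the marked point converging to the node. Sections avoid the node, so the limit contains a section $u$ and a chain of spheres joining $u(0)$ to the node. We may take these spheres simple and distinct, with only the last one through the node.

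Let $c$ be the total Chern number of the bubbles. The lifted chain has Chern number at most $c-(n-2)$. So its possible attaching points fill a set of dimension at most $2n-4+2(c-n+2)=2c$. If the original sections have index $i$, then $u$ has index at most $i-2c$, and these configurations have dimension at most $i-2n$. The moduli space constrained by $\Delta$ has dimension $i-n+1\le1$. Hence $i-2n\le-n<0$, and such limits do not occur. \qed

\end{document}
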